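\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{microtype}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{On the exponential complexity of symmetric tensors of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
We construct real symmetric $n\times n\times n$ tensors with $3^{\lfloor n/3\rfloor}$ robust eigenvectors, and hence cubic forms with that many local maxima on the sphere. We also prove that finding a best rank one approximation to a symmetric $n\times n\times n$ tensor is impossible in time $2^{o(n/\sqrt{\log n})}$ under the exponential time hypothesis, and in time $2^{o(n)}$ under its gap version. The last bound is optimal.
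\end{quote}

\section*{Introduction}

Eigenvectors of tensors were introduced by Lim \cite{Lim} and Qi \cite{Qi}. We study them for tensors of order three, the first case beyond matrices.

Let $A=(a_{ijk})_{i,j,k=1}^n$ be a real symmetric $n^3$-tensor. For a vector $x$ put
\[
Ax=\Big(\sum_k a_{ijk}x_k\Big)_{i,j=1}^n,\qquad Ax^2=(Ax)x,\qquad f_A(x)=\sum_{i,j,k}a_{ijk}x_ix_jx_k .
\]
An \emph{eigenvector} with \emph{eigenvalue} $\lambda$ is a non-zero solution of $Ax^2=\lambda x$. The real unit eigenvectors are the critical points of the cubic form $f_A$ on the sphere $S^{n-1}$. One of them is called \emph{robust} if it is an attracting fixed point of the \emph{power iteration} $x\mapsto Ax^2/\|Ax^2\|$, see \cite{AGHKT,MRU}.

A generic $A$ has $2^n-1$ complex eigenvectors up to scaling \cite{CarStu}. Kozhasov \cite{Koz}, confirming a conjecture of Abo, Seigal and Sturmfels \cite{ASS}, showed that in every order and dimension all eigenvectors of a generic symmetric tensor can be real. In applications, however, most real eigenvectors play no role. Iterative methods find local maxima of $f_A$, and one usually wants the largest of them. It is therefore natural to ask how many local maxima there can be, and how hard it is to find the best one.

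For order four and higher one obtains difficult examples by adding squares of quadratic polynomials. This is not possible in order three, and indeed a cubic polynomial on $\R^n$ has at most one strict local maximum. On the sphere, the form $x_1^3+\dots+x_n^3$ has only real eigenvectors, but just $n$ of them are robust \cite{AGHKT}. A Gaussian cubic form has on average $(1.013\ldots)^{n+o(n)}$ local maxima among $2^{n/2+o(n)}$ critical points \cite{ABC}. Nesterov \cite{Nes} encoded a graph with $v$ vertices by a cubic form in about $v^2/2$ variables. This gives NP-hardness \cite[Thm.~10.2]{HL}, but the resulting lower bounds are exponential only in $\sqrt n$. Families of cubic forms all of whose local extrema are global are given in \cite{Las}.

Define the numbers $M_1,M_2,\ldots=1,2,3,4,6,9,12,18,27,\ldots$ by
\[
M_j=j\quad (j\leq 4),\qquad M_j=3M_{j-3}\quad (j\geq 5).
\]
They are known from the theorem of Moon and Moser on maximal cliques \cite{MM}, and they satisfy $M_n\geq 3^{\lfloor n/3\rfloor}$.

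\begin{thm}\label{thm1}
For any $n\geq 3$ there exists a real symmetric $n^3$-tensor $A$ with at least $M_n$ robust eigenvectors, each of which is a non-degenerate local maximum of $f_A|_{S^{n-1}}$. Moreover, there exists a harmonic cubic form in $n+1$ variables with at least $M_n$ non-degenerate local maxima on $S^n$.
\end{thm}

Since $3^{1/3}>\sqrt2$, these local maxima exponentially outnumber all real eigenvectors of an average tensor. We do not determine the exact growth rate of the maximal number of local maxima. It lies between $3^{1/3}=1.442\ldots$ and $2$ (Lemma \ref{upper}).

Our second result concerns the global maximum. The \emph{exponential time hypothesis} (ETH) \cite{IP} implies that satisfiability of $3$-CNF formulas in $v$ variables cannot be decided in time $2^{o(v)}$. Its gap version (Gap-ETH) \cite{Din,MR} states that, for some $\gamma>0$, this time does not even suffice to distinguish satisfiable formulas with $O(v)$ clauses from those in which every assignment violates a $\gamma$-fraction of the clauses.

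\begin{thm}\label{thm2}
Consider the following problems for symmetric $n^3$-tensors with integer entries bounded by a suitable fixed polynomial in $n$:
\begin{itemize}
\item[(a)] given $A$ and $B$, decide whether $\max_{S^{n-1}}f_A>\max_{S^{n-1}}f_B$;
\item[(b)] given $A$, find a vector at distance less than $1/2$ from a global maximizer of $f_A|_{S^{n-1}}$.
\end{itemize}
Under ETH neither problem can be solved in time $2^{o(n/\sqrt{\log n})}$. Under Gap-ETH neither can be solved in time $2^{o(n)}$.
\end{thm}

Both problems are solved in time $2^{O(n)}$ by the critical point method \cite[Sec.~14.2]{BPR}. Thus, under Gap-ETH, computing all eigenvectors is an optimal way to find the top one, up to the constant in the exponent. Theorem \ref{thm2} concerns the exact maximum and its location. The competing values in our examples are extremely close, so the theorem says nothing about approximating the maximal value.

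Both proofs start from a zonal cubic form, whose maximum is attained along a parallel of the sphere, and perturb it. This idea comes from Gichev \cite{Gichev} and Kozhasov \cite{Koz}. Chains of Chebyshev relations occur in Nesterov's quartic Chebyshev--Rosenbrock function, see \cite{GO}, and the encoding of formulas by sparse trigonometric polynomials goes back to Plaisted \cite{Pla}. Our contribution is to impose long chains of relations by a \emph{cubic} form, using a bounded number of variables for each relation.

\subsubsection*{Applications}

\emph{Rank one approximations.} For a unit vector $x$, the squared Euclidean distance from $A$ to the line spanned by $x\otimes x\otimes x$ equals $\|A\|^2-f_A(x)^2$. Theorem \ref{thm1} thus gives a tensor with $3^{\lfloor n/3\rfloor}$ locally best symmetric rank one approximations. Problem (b) asks for a best one, up to a constant error in $x$.

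\emph{Third order methods in optimization.} A quadratic polynomial has at most one non-global local minimum on a sphere \cite{Mar}, a basic fact for trust region methods. Third order methods minimize instead a function $p(x)+\|x\|^4$, $x\in\R^n$, with $\deg p\leq3$, see \cite{ZC}. For $n\geq2$ such a function can have $M_{n+1}$ non-degenerate local minima (Remark \ref{ar3}).

\section{Preliminaries}

\subsection{Local maxima and robust eigenvectors}

Let $x$ be a unit eigenvector of $A$ with eigenvalue $\lambda=f_A(x)>0$. The symmetric matrix $Ax$ preserves $x^\perp$, and we put
\[
J_x=\frac{2}{\lambda}\,(Ax)|_{x^\perp}.
\]
Direct differentiation shows that $J_x$ is the differential of the power iteration at $x$, and that
\begin{equation}\label{hess}
\operatorname{Hess}_x\big(f_A|_{S^{n-1}}\big)=3\lambda(J_x-I),\qquad \Delta f_A(x)=6\operatorname{tr}(Ax)=3\lambda(2+\operatorname{tr}J_x).
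\end{equation}
Here $\Delta$ is the Laplacian of $\R^n$. If the spectrum of $J_x$ lies in $(-1,1)$, then $x$ is robust and is a non-degenerate local maximum. The following upper bound is standard.

\begin{lemma}\label{upper}
A cubic form in $n\geq3$ variables has at most $2^{n-1}$ non-degenerate local maxima on $S^{n-1}$.
\end{lemma}
\begin{proof}
Non-degenerate maxima survive small perturbations. By \cite{CarStu} we may therefore assume that the form restricts to a Morse function with at most $2(2^n-1)$ critical points. If it has $\mu$ local maxima then, being odd, it has $\mu$ local minima. It has at least $2\mu-2$ further critical points. For $n=3$ this follows from the Euler characteristic, and for $n\geq4$ from the Morse inequalities for the indices $1$ and $n-2$. Hence $4\mu-2\leq2^{n+1}-2$.
\end{proof}

\subsection{Nested penalties}

To impose equations $r_1=\dots=r_k=0$ one usually adds a large multiple of $\sum r_j^2$ to the function being minimized. The next lemma allows us to replace $r_j^2$ by any function that equals $r_j^2$ \emph{when the previous equations hold}. This freedom will lower the degree from four to three.

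\begin{lemma}\label{nested}
Let $G,F_1,\dots,F_k$ be smooth functions of $(t,r)\in\R^l\times\R^k$, defined near a point $(t_0,0)$. Assume that $t_0$ is a non-degenerate local minimum of $G(t,0)$ and that
\[
F_j=r_j^2\quad\text{on}\quad\{r_1=\dots=r_{j-1}=0\},\qquad j=1,\dots,k.
\]
Put $e_j=3^{k-j}$. Then for small $\varepsilon>0$ the function $G+\sum_j\varepsilon^{-2e_j}F_j$ has a non-degenerate local minimum, which tends to $(t_0,0)$ as $\varepsilon\to0$.
\end{lemma}
\begin{proof}
By Hadamard's lemma, $F_j=r_j^2+\sum_{i<j}r_iB_{ij}$ with smooth $B_{ij}$. After the substitution $r_j=\varepsilon^{e_j}s_j$ our function becomes
\[
G+\sum_js_j^2+\sum_{i<j}\varepsilon^{e_i-2e_j}s_iB_{ij},
\]
where $G$ and $B_{ij}$ are evaluated at $(t,\varepsilon^{e_1}s_1,\dots,\varepsilon^{e_k}s_k)$. For $i<j$ the exponent $e_i-2e_j$ is a positive integer. The expression is therefore smooth in $(\varepsilon,t,s)$, and at $\varepsilon=0$ it equals $G(t,0)+\|s\|^2$. This function has a non-degenerate minimum at $(t_0,0)$, which persists by the implicit function theorem.
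\end{proof}

\subsection{A zonal cubic}

For $(x',y)\in\R^{n-1}\times\R$ let $Z=y^3+3y\|x'\|^2$. On the unit sphere
\begin{equation}\label{zonal}
Z=3y-2y^3=\sqrt2-2\Big(y-\frac1{\sqrt2}\Big)^2\big(y+\sqrt2\big),
\end{equation}
so $Z$ attains its maximum $\sqrt2$ on the parallel $\Sigma=\{(u,1)/\sqrt2: u\in S^{n-2}\}$. We use it to pass from cubic polynomials to cubic forms.

\begin{lemma}\label{homog}
Let $n\geq3$. Suppose that a polynomial $p$ of degree at most $3$, not necessarily homogeneous, has $M$ non-degenerate local minima on $S^{n-2}$. Then for small $\varepsilon>0$ the cubic form
\[
f=Z-\varepsilon^2y^3p(x'/y)
\]
has $M$ non-degenerate local maxima on $S^{n-1}$. They are robust eigenvectors, and at each of them $f>0$ and $\Delta f>0$.
\end{lemma}
\begin{proof}
By \eqref{zonal}, near $\Sigma$ we can use the coordinates $u=x'/\|x'\|$ and $r=(y-1/\sqrt2)\sqrt{2y+2\sqrt2}$, in which $\sqrt2-Z=r^2$. The function $G=y^3p(x'/y)$ equals $2^{-3/2}p(u)$ on $\Sigma$, and $\sqrt2-f=\varepsilon^2(G+\varepsilon^{-2}r^2)$. Lemma \ref{nested} with $k=1$ gives $M$ distinct non-degenerate local maxima $x$ of $f$, which tend to $\Sigma$ as $\varepsilon\to0$.

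At a point of $\Sigma$ the spherical Hessian of $Z$ has the eigenvalue $0$ with multiplicity $n-2$ and the simple eigenvalue $-3\sqrt2$. Since $f(x)\to\sqrt2$, formula \eqref{hess} shows that the eigenvalues of $J_x$ tend to $1$ and $0$. They are all less than $1$, because $x$ is a non-degenerate maximum. For small $\varepsilon$ they thus lie in $(-1,1)$ and have a positive sum. By \eqref{hess} the claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $C_m$ be the Chebyshev polynomial normalized by $C_m(2\cos\theta)=2\cos m\theta$. It has $m$ simple real roots, $C_1(t)=t$, and
\begin{equation}\label{cheb}
C_a^2=C_{2a}+2,\qquad C_{a+b}=C_aC_b-C_{b-a}\quad(a<b).
\end{equation}

\begin{propo}\label{prop1}
For any $n\geq3$ there exists a polynomial of degree at most $3$ in $n-1$ variables with at least $M_n$ non-degenerate local minima on $S^{n-2}$.
\end{propo}
\begin{proof}
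Every $M_j$ with $j\geq3$ has the form $3m$, $4m$ or $6m$, where $m=3^{\lfloor j/3\rfloor-1}$. In these three cases put
\[
(a,b)=(m,2m),\qquad (m,3m),\qquad (2m,4m)
\]
respectively. Then
\begin{equation}\label{chain}
M_j=a+b,\qquad a,\ 2a,\ b,\ b-a\in\{M_1,\dots,M_{j-1}\}.
\end{equation}
Denote the coordinates of $\R^{n-1}$ by $\xi_{M_1},\dots,\xi_{M_{n-1}}$, and set $\xi_{M_n}=0$. For $3\leq j\leq n$, with $a,b$ as in \eqref{chain}, define
\begin{align*}
r_j&=\xi_{a+b}+\xi_{b-a}-\xi_a\xi_b,\\
F_j&=(\xi_{a+b}+\xi_{b-a})^2-2(\xi_{a+b}+\xi_{b-a})\,\xi_a\xi_b+(\xi_{2a}+2)\,\xi_b^2 .
\end{align*}
The polynomial $F_j$ is cubic, and
\begin{equation}\label{square}
F_j=r_j^2+(\xi_{2a}+2-\xi_a^2)\,\xi_b^2 .
\end{equation}

We first work on the parabolic cylinder $Y=\{\xi_2=\xi_1^2-2\}$. For $j\leq n-1$ the function $r_j$ is the sum of $\xi_{M_j}$ and a polynomial in the preceding variables. Hence $t=\xi_1,r_3,\dots,r_{n-1}$ are global coordinates on $Y$.

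Fix $j$ with $3\leq j\leq n$ and consider the subset $\{r_3=\dots=r_{j-1}=0\}$ of $Y$. By \eqref{cheb} and induction on $i$, on this subset $\xi_{M_i}=C_{M_i}(t)$ for all $i<j$. By \eqref{chain} this gives $\xi_{2a}+2=\xi_a^2$, and so $F_j=r_j^2$ there by \eqref{square}. In particular, for $j=n$ we obtain
\[
F_n=\big(C_{b-a}(t)-C_a(t)C_b(t)\big)^2=C_{M_n}(t)^2\quad\text{on the curve}\quad\{r_3=\dots=r_{n-1}=0\}\subset Y.
\]
This function of $t$ has $M_n$ non-degenerate minima. We apply Lemma \ref{nested} to each of them, with $G=F_n$ and the penalties $F_3,\dots,F_{n-1}$. For a small $\varepsilon>0$, which we now fix, the cubic polynomial
\[
P=F_n+\sum_{j=3}^{n-1}\varepsilon^{-2\cdot3^{n-1-j}}F_j
\]
has $M_n$ distinct non-degenerate local minima on $Y$.

It remains to replace the cylinder by a sphere. For $\delta>0$ the quadric
\[
Y_\delta=\Big\{\xi_2=\xi_1^2-2+\delta\sum_{j=2}^{n-1}\xi_{M_j}^2\Big\}
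\]
is an ellipsoid. Near any given point of $Y=Y_0$ it is a graph expressing $\xi_2$ as a smooth function of $\delta$ and the other variables. So for small $\delta$ the function $P|_{Y_\delta}$ still has $M_n$ non-degenerate local minima. The required polynomial is the composition of $P$ with an affine isomorphism taking $S^{n-2}$ to $Y_\delta$.
\end{proof}

Proposition \ref{prop1} and Lemma \ref{homog} give a cubic form $f$ as in the first claim of Theorem \ref{thm1}. For the second claim add a variable $z$ and put
\[
\tilde f(x,z)=f(x)-\tfrac12z^2\Delta f(x).
\]
This cubic form is harmonic, since $\Delta f$ is linear. For $x\in S^{n-1}$ we have
\[
\tilde f\big(\sqrt{1-z^2}\,x,\,z\big)=f(x)-\tfrac12\big(3f(x)+\Delta f(x)\big)z^2+O(z^4).
\]
At the maxima $x$ given by Lemma \ref{homog} the number $3f(x)+\Delta f(x)$ is positive. Hence each $(x,0)$ is a non-degenerate local maximum of $\tilde f|_{S^n}$. This proves Theorem \ref{thm1}. \qed

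\begin{remark}\label{ar3}
Let $p$ be the polynomial of Proposition \ref{prop1}. By Lemma \ref{nested} with $r=\|x\|^2-1$, for small $\varepsilon$ the function $(\|x\|^2-1)^2+\varepsilon^2p(x)$ has $M_n$ non-degenerate local minima in $\R^{n-1}$. It is the sum of $\|x\|^4$ and a polynomial of degree at most $3$.
\end{remark}

\begin{remark}
Symmetry alone gives a weaker exponential bound. The real part of the Klein-type cubic $\sum_{j\in\mathbb Z/k}z_j^2\bar z_{j+1}$ on $\C^k$, $k\geq2$, is invariant under $z_j\mapsto\zeta^{2^j}z_j$, where $\zeta^{2^k-1}=1$. This action is free on the sphere, so there are at least $2^{n/2}-1$ maxima, $n=2k$. The argument does not show that they are isolated.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

The maxima constructed above are local, and to control the global one we use a different chain. It is invariant under a circle group, so its maximum is attained along a whole orbit. A further perturbation then places a prescribed trigonometric polynomial on this orbit.

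An \emph{addition chain} of length $s\geq1$ is a sequence $q_0=1,q_1,\dots,q_s$ in which each $q_j$ with $j\geq1$ is given as a sum $q_a+q_b$ with $a,b<j$. For a polynomial $H$ let $|H|$ be the sum of the absolute values of its coefficients. In this section all constants implied by $O(\cdot)$ are absolute, and maxima of forms are taken over the unit sphere.

\begin{propo}\label{prop2}
Let $q_0,\dots,q_s$ be an addition chain, let $H\in\mathbb Z[t_1,\dots,t_s]$ be non-zero of degree at most $3$, and put
\[
h(\theta)=H(\cos q_1\theta,\dots,\cos q_s\theta).
\]
One can construct in polynomial time cubic forms $f_0,f_1$ in $n$ variables, $s\leq n\leq14s+3$, with integer coefficients bounded by a polynomial in $s$ and $|H|$, such that
\[
\max h\geq1\ \Longrightarrow\ \max f_1>\max f_0,\qquad \max h\leq-1\ \Longrightarrow\ \max f_1<\max f_0.
\]
\end{propo}
\begin{proof}
\emph{Step 1: the forms.} We use a real variable $y$ and complex variables $w_0,\dots,w_S$. Each $w_g$ with $g\geq1$ is a \emph{gate} with two \emph{inputs} $\alpha_g,\beta_g$. An input is an earlier variable $w_i$ or its conjugate, and we write $w_g\leftarrow\alpha_g\beta_g$. Starting from $z_0=w_0$, introduce for $j=1,\dots,s$ the gates
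\[
z_j\leftarrow z_az_b\quad(\text{where } q_j=q_a+q_b),\qquad z_j'\leftarrow z_jz_j,\qquad z_j''\leftarrow z_j\bar z_j .
\]
Add gates for all the products $z_1''\cdots z_j''$ and $z_j''\cdots z_s''$. With at most two more gates for each $j$ we obtain variables $u_0,\dots,u_s$ that represent the products
\[
u_0:\ \ z_1''\cdots z_s'',\qquad\quad u_j:\ \ (z_1''\cdots z_{j-1}'')\,z_j'\,(z_{j+1}''\cdots z_s'')\quad(1\leq j\leq s).
\]
Each $u_j$ is thus obtained from its $s$ factors by a binary tree of $s-1$ gates. The total number of gates satisfies $s\leq S\leq7s$. The purpose of the extra factors is to make all the $u_j$ nearly equal in absolute value.

Let $\tilde H(t_0,\dots,t_s)=t_0^3H(t_1/t_0,\dots,t_s/t_0)$, and let $c=1/(C S|H|)$ with a large absolute integer constant $C$. On $\R\times\C^{S+1}=\R^{2S+3}$ define
\[
f_0=y^3+3y|w_0|^2+c\sum_{g=1}^S\re(\bar w_g\alpha_g\beta_g),\qquad f_1=f_0+c\,\tilde H(\re u_0,\dots,\re u_s).
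\]
After multiplication by $1/c$ these forms have integer coefficients of the required size.

Give $y$ the weight $0$ and $w_0$ the weight $1$. Give a gate the sum of the weights of its inputs, where conjugation changes the sign of a weight. Then $u_0$ has weight $0$, and $u_j$ has weight $2q_j$ for $j\geq1$. The circle acts on the sphere by multiplying a variable of weight $q$ by $e^{iq\theta}$, and $f_0$ is invariant under this action.

\emph{Step 2: the maximum of $f_0$.} Every orbit meets the set $S_+$ of unit vectors with $w_0$ real and non-negative. As coordinates on $S_+$ we take $y$ and $w'=(w_1,\dots,w_S)$. In them
\[
y^3+3y|w_0|^2=3y-2y^3-3y\|w'\|^2 .
\]
This function attains its maximum $\sqrt2$ only at the point $o=(1/\sqrt2,0)$, where its Hessian has the eigenvalues $-6\sqrt2$ and $-3\sqrt2$. It depends only on $y$ and $\|w'\|$. Hence there are a ball $U$ around $o$ and a number $\eta>0$, with radius and $\eta$ independent of $S$, such that the Hessian is at most $-3I$ on $U$ and the function is at most $\sqrt2-\eta$ outside $U$. We may also assume that $w_0\geq1/2$ on $U$.

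The remaining part of $f_0$ vanishes at $o$ and is bounded by $cS$. Its first and second derivatives on $U$ are $O(cS)$. Since $cS\leq1/C$ is small, $f_0|_{S_+}$ has Hessian at most $-2I$ on $U$ and is at most $\sqrt2-\eta/2$ outside $U$. So it has a unique maximizer $x^*$, we have $f_0(x^*)\geq\sqrt2$, and $f_0(x)\leq f_0(x^*)-\kappa\|x-x^*\|^2$ on $S_+$ with an absolute $\kappa>0$. Let $x_\theta$ be the image of $x^*$ under $e^{i\theta}$. By invariance, for every unit vector $x$ there is a $\theta$ such that
\begin{equation}\label{growth}
f_0(x)\leq\max f_0-\kappa\|x-x_\theta\|^2 .
\end{equation}

\emph{Step 3: the coordinates of $x^*$.} Replacing all variables by their absolute values does not decrease $f_0$. By uniqueness, all coordinates of $x^*$ are real and non-negative. In this step the variables stand for their values at $x^*$. We have $\nabla f_0(x^*)=\Lambda x^*$ with $\Lambda=3f_0(x^*)>1$. For $g\geq1$ this reads
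\begin{equation}\label{lagr}
\Lambda w_g=c\,\alpha_g\beta_g+c\sum w_l\,\omega .
\end{equation}
Here the sum runs over the at most $2S$ occurrences of $w_g$ or $\bar w_g$ as an input of a gate $w_l$, and $\omega$ is the other input of that gate. We claim that
\begin{equation}\label{gate}
\frac c\Lambda\,\alpha_g\beta_g\ \leq\ w_g\ \leq\ (1+8Sc^2)\,\frac c\Lambda\,\alpha_g\beta_g .
\end{equation}
The lower bound is clear from \eqref{lagr}. Since $w_0>0$, it shows that all $w_g$ are positive. We prove the upper bound by downward induction on $g$, using $8Sc^2\leq1$. For each term of the sum in \eqref{lagr} we have $l>g$, so $w_l\leq2c\,w_g\omega$ and $w_l\omega\leq2c\,w_g$. Hence $(\Lambda-4Sc^2)w_g\leq c\,\alpha_g\beta_g$, which gives \eqref{gate}.

Apply \eqref{gate} to the $s$ factors of $u_j$ and to the $s-1$ gates that multiply them. For every $j=0,\dots,s$ we get
\begin{equation}\label{equal}
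u_j=\rho\,\big(1+O(S^2c^2)\big)\leq2\rho,\qquad\text{where}\quad\rho=\Big(\frac c\Lambda\Big)^{2s-1}z_1^2\cdots z_s^2\in(0,c].
\end{equation}

\emph{Step 4: the maximum of $f_1$.} By \eqref{equal} and the weights of the $u_j$,
\begin{equation}\label{orbit}
f_1(x_\theta)=\max f_0+c\rho^3\big(h(2\theta)+O(|H|S^2c^2)\big).
\end{equation}
Let $x$ be any unit vector. Choose $\theta$ as in \eqref{growth} and put $\delta=\|x-x_\theta\|\leq2$. The values of $\tilde H$ at $x$ and at $x_\theta$ differ by at most
\[
|H|\big((2\rho+\delta)^3-(2\rho)^3\big)\leq|H|\,(12\rho^2\delta+8\delta^2).
\]
For large $C$ we have $8c|H|\leq\kappa/2$, and therefore
\[
f_1(x)-f_1(x_\theta)\leq-\frac\kappa2\,\delta^2+12c|H|\rho^2\delta\leq\frac{72}{\kappa}\,c^2|H|^2\rho^4 .
\]
Together with \eqref{orbit} and $\rho\leq c$ this gives
\[
\max f_1-\max f_0=c\rho^3\big(\max h+O(c^2S^2|H|^2)\big)=c\rho^3\big(\max h+O(C^{-2})\big).
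\]
For large $C$ the error term is less than $1$ in absolute value, and the proposition follows.
\end{proof}

We now write a truth assignment in the binary digits of $\theta/\pi$.

\begin{lemma}\label{sat}
Consider a $3$-CNF formula with $v$ variables and $m$ clauses, and let $1\leq k\leq m$ be an integer. Let $K$ be the least positive integer with $4^{K^2}\geq4m/k$. One can construct in polynomial time an addition chain of length $s$, $v\leq s\leq v(2K+3)$, and a polynomial $H$ as in Proposition \ref{prop2} with $|H|\leq2m\cdot64^K$, such that
\begin{itemize}
\item[(i)] $\max h\geq1$ if the formula is satisfiable;
\item[(ii)] $\max h\leq-1$ if every assignment violates at least $k$ clauses.
\end{itemize}
\end{lemma}
\begin{proof}
Repeating literals if necessary, we assume that each clause has exactly three of them. Put $L=K+4$ and $\varphi_j=2^{Lj}\theta$ for $j=1,\dots,v$. To the literals $X_j$ and $\neg X_j$ attach the functions
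\[
\ell_{X_j}=(2-2\cos\varphi_j)^K,\qquad\ell_{\neg X_j}=(2+2\cos\varphi_j)^K,
\]
and define
\[
h(\theta)=\frac{8^Kk}{2}-\sum_{\text{clauses }\sigma_1\vee\sigma_2\vee\sigma_3}\ell_{\sigma_1}\ell_{\sigma_2}\ell_{\sigma_3}.
\]
Each $\ell_\sigma$ is an integer combination of $1,\cos\varphi_j,\dots,\cos K\varphi_j$, and the absolute values of its coefficients sum to $4^K$. The frequencies $i\,2^{Lj}$, $1\leq i\leq K$, lie in an addition chain made of $Lv$ doublings and $(K-1)v$ further additions. So $h$ has the required form. The polynomial $H$ is non-zero, because its constant term is at most $8^K(k/2-m)<0$.

(i) Take a satisfying assignment. Put $b_j=0$ if $X_j$ is true and $b_j=1$ otherwise, and let $\theta=\pi\sum_jb_j2^{-Lj}$. Then $\varphi_j\equiv\pi b_j+\tau_j\pmod{2\pi}$ with $0\leq\tau_j\leq2\pi\cdot2^{-L}$, so $2\tau_j^2\leq4^{-K}$. A true literal in the variable $X_j$ has $\ell_\sigma=(2-2\cos\tau_j)^K\leq\tau_j^{2K}$, and every literal has $\ell_\sigma\leq4^K$. Each clause thus contributes at most $8^K4^{-K^2}\leq8^Kk/(4m)$. Hence $h(\theta)\geq8^Kk/4\geq1$.

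(ii) Given any $\theta$, declare $X_j$ true if and only if $\cos\varphi_j\geq0$. Every false literal then has $\ell_\sigma\geq2^K$, so every violated clause contributes at least $8^K$. The other clauses contribute non-negative amounts. Hence $h(\theta)\leq-8^Kk/2\leq-1$.
\end{proof}

Apply Proposition \ref{prop2} to the output of Lemma \ref{sat}, and multiply the two forms by $6$ so that their tensors have integer entries. We obtain an instance of problem (a), of dimension $n$ with $v\leq n=O(vK)$, whose answer separates the cases (i) and (ii).

For ETH take $k=1$. After deleting repeated clauses we have $m\leq8v^3$, so $K=O(\sqrt{\log v})$ and the entries are bounded by a fixed polynomial in $n$. Since $n/\sqrt{\log n}=O(v)$, an algorithm for (a) with running time $2^{o(n/\sqrt{\log n})}$ would decide satisfiability in time $2^{o(v)}$.

For Gap-ETH take $k=\lceil\gamma m\rceil$. Then $K$ is bounded in terms of $\gamma$, and $n$ is linear in $v$. An algorithm for (a) with running time $2^{o(n)}$ would solve the gap problem in time $2^{o(v)}$.

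Finally, these instances reduce to problem (b). Consider the form $f_1(x)+f_0(x')$ on $S^{2n-1}$. The numbers $\max f_0$ and $\max f_1$ are positive and distinct, and
\[
f_1(x)+f_0(x')\leq\|x\|^3\max f_1+\|x'\|^3\max f_0 .
\]
So every global maximizer has the form $(x,0)$ if $\max f_1>\max f_0$, and the form $(0,x')$ otherwise. A vector at distance less than $1/2$ from a maximizer has norm greater than $1/2$ in the corresponding block and less than $1/2$ in the other. It therefore decides which maximum is larger. This proves Theorem \ref{thm2}. \qed

\end{document}
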